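# A short proof of the strong predictable representation property in initially enlarged filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana [Fon18] proved that, under Jacod's density hypothesis, the strong predictable representation property survives an initial enlargement of the filtration, even if the conditional densities vanish. We give a short proof of this theorem. The reciprocal of the density process is a maximal supermartingale deflator, as one checks at a fixed date by comparing two measures on rectangles. A bounded martingale orthogonal to the candidate integrator perturbs this deflator in two opposite directions, and is therefore constant. The argument needs neither stochastic integration depending on a parameter nor a separability assumption.

## 1. Introduction

Let a filtration $\mathbf F$ be enlarged to $\mathbf G$ by revealing a random variable $L$ at time zero. Jacod [Jac85] showed that $\mathbf F$-semimartingales remain semimartingales in $\mathbf G$ when the conditional laws of $L$ have densities $q^x_t$ with respect to its law. It is natural to ask whether martingale representation is preserved too. For strictly positive densities, this was established in [GP98, Ame00, CJZ13], where an equivalent probability makes $L$ independent of $\mathbf F$. No such probability need exist when the densities can vanish. The general case was settled by Fontana [Fon18, Theorem 2.6]: if $S$ represents the $\mathbf F$-local martingales, then an explicit transform $S^{\mathbf G}$, taken from [ACJ15], represents the $\mathbf G$-local martingales.

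Fontana's proof describes $\mathbf G$-martingales by families of $\mathbf F$-martingales indexed by $x$, and represents these families with integrands measurable in $x$. It then uses jump measures to show that the integrands remain integrable at $x=L$, and ends by cancelling the terms created by the jumps of $q^x$ to zero. Later, Aksamit and Fontana [AF19] gave a concise proof of the analogous theorem for an absolutely continuous change of probability in a fixed filtration. To deduce the enlargement theorem from it, one still has to pass to a product space or to the conditional probabilities given $L$, and to carry martingales and stochastic integrals there and back.

In this note all stochastic calculus takes place on the original space, under the original probability. Put $D=1/q^L$. It is known that $XD$ is a $\mathbf G$-supermartingale for every non-negative $\mathbf F$-martingale $X$. We observe that $D$ is *maximal* with this property: if $WD$ shares it, with $W\ge0$ and $W_0=1$, then $W\le1$. Now let $N$ be a bounded $\mathbf G$-martingale, null at zero and orthogonal to $S^{\mathbf G}$. Integration by parts shows that, locally, both processes $W=1\pm\varepsilon(N-R)$ qualify, for a predictable process $R$ of finite variation. Hence $N=R$, and so $N=0$. The way in which $q^x$ reaches zero plays no role.

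Several ingredients are borrowed. The supermartingale property of $XD$, and its use to recover Jacod's semimartingale theorem, can be found in [AFK16]; see also [IP15, Section 5]. Testing against orthogonal martingales and perturbing by $1\pm\varepsilon N$ go back to Jacod and Yor [JY77], and the same test is used in [Fon18, AF19]. Versions of the integration by parts formula (3.2) occur in [ACJ15, Fon18, AF19]. Closest in spirit to our maximality lemma is the uniqueness of the local martingale deflator in $\mathbf G$, proved in [CCF20] for complete markets in which the densities do not jump to zero. That paper starts from a representation theorem in $\mathbf G$, whereas we prove maximality directly and deduce representation from it.

Section 2 contains the setting and the statements, and Section 3 the proofs. For completeness, the Appendix rederives the formula of [ACJ15] for $S^{\mathbf G}$, which [Fon18] quotes without proof. That formula is not used in the representation argument.

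## 2. Setting and main results

### 2.1. Notation and preliminaries

We follow [JS03] and write $K\cdot X=\int_{(0,\cdot]}K\,dX$. When $X$ has finite variation this is a pathwise integral, and $K$ need not be predictable. Semimartingales are càdlàg, and processes of finite variation, including brackets, start from zero. The initial value of a local martingale need not be integrable.

**Definition 2.1.** An $\mathbb R^d$-valued local martingale $X$ has the *strong predictable representation property* in a filtration if each real local martingale $M$ of that filtration equals $M_0+\varphi\cdot X$, for some predictable $\varphi$ that is $X$-integrable in the sense of local martingales.

We use the following classical facts, valid under the usual conditions.

- **(F1)** $X$ has the strong predictable representation property if and only if $N=0$ is the only bounded martingale, null at zero, for which all the $[N,X^i]$ (equivalently, all the $NX^i$) are local martingales [Jac79, Corollary 4.12 and Theorem 4.60].
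- **(F2)** A predictable process $V$ of finite variation is locally bounded, and it vanishes if it is a local martingale. For every semimartingale $Y$, one has $VY=V\cdot Y+Y_-\cdot V$ and $[V,Y]=\Delta V\cdot Y$ [JS03, I.3.10, I.3.16, I.4.49].
- **(F3)** If $N$ is a bounded martingale and $Y$ is a special semimartingale, for instance a supermartingale, then $[N,Y]$ has locally integrable variation ([JS03, III.3.14] and (F2)). Its compensator is denoted by $\langle N,Y\rangle$.
- **(F4)** If $X$ is a semimartingale in two nested filtrations, and $K$ is bounded and predictable in the smaller one, then $K\cdot X$ is the same in both [Pro04, Theorem IV.33].

### 2.2. Setting

Let $(\Omega,\mathcal A,\mathbb P)$ carry a filtration $\mathbf F=(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions, with $\mathcal F_0$ not necessarily trivial. Let $S$ be an $\mathbb R^d$-valued $\mathbf F$-local martingale. Let $L$ be a random variable with values in a Lusin space $(E,\mathcal B_E)$ and with law $\lambda$. Define $\mathbf G=(\mathcal G_t)_{t\ge0}$ by
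$$
\mathcal G^0_t:=\mathcal F_t\vee\sigma(L),\qquad \mathcal G_t:=\bigcap_{u>t}\mathcal G^0_u .
$$
For a function $(x,\omega)\mapsto f^x(\omega)$, we write $f^L(\omega):=f^{L(\omega)}(\omega)$. The $\mathcal G^0_t$-measurable random variables are exactly the $f^L$ with $f$ measurable for $\mathcal B_E\otimes\mathcal F_t$.

### 2.3. The conditional densities of $L$

Jacod's density hypothesis is in force throughout.

**Assumption 2.2.** For each $t\ge0$, the regular conditional law of $L$ given $\mathcal F_t$ is a.s. absolutely continuous with respect to $\lambda$.

By [Jac85, Lemma 1.8] (see also [Ame00, Appendix A.1]), the densities have a non-negative version $q^x_t(\omega)$ that is càdlàg in $t$, measurable for the product of $\mathcal B_E$ with the $\mathbf F$-optional $\sigma$-field, and an $\mathbf F$-martingale for every $x$. Thus, for every $(\mathcal B_E\otimes\mathcal F_t)$-measurable $f\ge0$,
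$$
\mathbb E[f^L]=\int_E\mathbb E[f^xq^x_t]\,\lambda(dx).\tag{2.1}
$$
Since $q^x$ is a non-negative martingale, $q^x_t=0$ a.s. on $\{\inf_{s\le t}q^x_s=0\}$. Hence (2.1) gives $\inf_{s\le t}q^L_s>0$ a.s. The process
$$
D:=1/q^L
$$
is therefore càdlàg, with $D>0$ and $D_->0$. Applying (2.1) to $f^x\mathbf 1_{\{q^x_t>0\}}/q^x_t$, we obtain
$$
\mathbb E[f^LD_t]=\int_E\mathbb E\big[f^x\mathbf 1_{\{q^x_t>0\}}\big]\,\lambda(dx).\tag{2.2}
$$

The following notation is needed only for the explicit formula (2.3). Let $\zeta^x:=\inf\{t:q^x_t=0\}$. Put $\eta^x:=\zeta^x$ on $\{0<\zeta^x<\infty,\ q^x_{\zeta^x-}>0\}$, and $\eta^x:=\infty$ elsewhere. Let $A^x$ be the dual $\mathbf F$-predictable projection of $\Delta S_{\eta^x}\mathbf 1_{[\![\eta^x,\infty[\![}$. If $L^1(\Omega,\mathcal A,\mathbb P)$ is separable, these finite variation processes can be chosen $(\mathcal B_E\otimes\mathcal P(\mathbf F))$-measurable, where $\mathcal P(\mathbf F)$ is the predictable $\sigma$-field [SY78, Proposition 4]. In that case we fix such a version.

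**Proposition 2.3** (cf. [Jac85] and [ACJ15, Theorem 5]). *Let Assumption 2.2 hold.*

*(i) The processes $S$ and $q^L$ are $\mathbf G$-semimartingales, and $\widetilde S:=S-\frac1{q^L}\cdot[S,q^L]$ is special. That is, there is a unique $\mathbf G$-predictable process $A$ of finite variation such that*
$$
S^{\mathbf G}:=\widetilde S+A
$$
*is a $\mathbf G$-local martingale.*

*(ii) If $L^1(\Omega,\mathcal A,\mathbb P)$ is separable, then $A=A^L$, so that*
$$
S^{\mathbf G}=S-\frac1{q^L}\cdot[S,q^L]+\big(\Delta S_{\eta^x}\mathbf 1_{[\![\eta^x,\infty[\![}\big)^{p,\mathbf F}\Big|_{x=L}.\tag{2.3}
$$

### 2.4. The strong predictable representation property in $\mathbf G$

**Theorem 2.4.** *Let Assumption 2.2 hold. If $S$ has the strong predictable representation property in $\mathbf F$, then $S^{\mathbf G}$ has it in $\mathbf G$.*

When $L^1(\Omega,\mathcal A,\mathbb P)$ is separable, formula (2.3) shows that this is exactly [Fon18, Theorem 2.6].

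**Remark 2.5.** Separability serves only to write down (2.3), and Theorem 2.4 holds without it. On the other hand, the construction in [Fon18] yields a formula for the integrand as a by-product, which our argument does not.

## 3. Proofs and auxiliary results

Unless $\mathbf F$ is mentioned, all notions in this section refer to $\mathbf G$.

### 3.1. An outline of the proof of Theorem 2.4

Lemmas 3.1 and 3.2 say that $D$ is a supermartingale deflator and that it is maximal. Both come from (2.2), and neither involves $S$. The representation property of $S$ is used only in Lemma 3.3. There we show that a bounded martingale $N$ orthogonal to $S^{\mathbf G}$ satisfies $\langle N,XD\rangle=(XD)_-\cdot R$, with one process $R$ for all bounded non-negative $\mathbf F$-martingales $X$. Subtracting $R$ from $N$ cancels all these covariations at once, and maximality then applies.

### 3.2. The maximal deflator $D$

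**Lemma 3.1.** *If $X$ is a non-negative $\mathbf F$-martingale, then $XD$ is a supermartingale.*

*Proof.* By (2.2), $\mathbb E[X_tD_t]\le\mathbb E[X_0]<\infty$. Let $s\le t$ and let $f\ge0$ be $(\mathcal B_E\otimes\mathcal F_s)$-measurable. Since $\{q^x_t>0\}\subseteq\{q^x_s>0\}$ a.s., formula (2.2) and the martingale property of $X$ give
$$
\mathbb E[f^LX_tD_t]\le\int_E\mathbb E\big[f^xX_t\mathbf 1_{\{q^x_s>0\}}\big]\lambda(dx)
=\int_E\mathbb E\big[f^xX_s\mathbf 1_{\{q^x_s>0\}}\big]\lambda(dx)=\mathbb E[f^LX_sD_s].
$$
So $XD$ is a supermartingale for $(\mathcal G^0_t)$. Being right-continuous, it is also one for $\mathbf G$. $\square$

**Lemma 3.2.** *Let $W\ge0$ be càdlàg and adapted, with $W_0=1$. If $WXD$ is a supermartingale for every bounded non-negative $\mathbf F$-martingale $X$, then $W\le1$.*

*Proof.* Fix $t>0$ such that $W_t=W_{t-}$ a.s.; this excludes only countably many $t$. As $W_{t-}$ is $\mathcal G^0_t$-measurable, $W_t=w^L$ a.s. for some $(\mathcal B_E\otimes\mathcal F_t)$-measurable $w\ge0$. For $C\in\mathcal B_E$ and $\Gamma\in\mathcal F_t$, take $X_s=\mathbb P(\Gamma\mid\mathcal F_s)$. Using $\{L\in C\}\in\mathcal G_0$, and (2.2) at the dates $t$ and $0$, we get
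$$
\int_C\mathbb E\big[\mathbf 1_\Gamma\, w^x\mathbf 1_{\{q^x_t>0\}}\big]\lambda(dx)
=\mathbb E\big[\mathbf 1_{\{L\in C\}}W_tX_tD_t\big]
\le\mathbb E\big[\mathbf 1_{\{L\in C\}}X_0D_0\big]\le\lambda(C)\,\mathbb P(\Gamma).
$$
This inequality between two finite measures passes from rectangles to their finite disjoint unions, and then to $\mathcal B_E\otimes\mathcal F_t$ by the monotone class theorem. Hence $w\le1$ holds $(\lambda\otimes\mathbb P)$-a.e. on $\{q_t>0\}$, and (2.1) gives $\mathbb P(W_t>1)=0$. We conclude by right-continuity. $\square$

### 3.3. Covariations of deflated martingales

For semimartingales $U$ and $X$, integration by parts for $XD$ and the equality $[U,[X,D]]=\Delta D\cdot[U,X]$ give
$$
[U,XD]=X_-\cdot[U,D]+D\cdot[U,X].\tag{3.1}
$$

*Proof of Proposition 2.3(i).* By Lemma 3.1, $D$ is a supermartingale, so $q^L=1/D$ is a semimartingale by Itô's formula. Each component of $S-S_0$ is locally a difference of two non-negative $\mathbf F$-martingales. By Lemma 3.1 again, $SD$ is a special semimartingale, and thus $S=(SD)q^L$ is a semimartingale.

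Taking $U=S^i$ and $X=q^L$ in (3.1) shows that $\widetilde S=S+q^L_-\cdot[S,D]$. Consequently,
$$
D_-\cdot\widetilde S=D_-\cdot S+[S,D]=SD-S_0D_0-S_-\cdot D.\tag{3.2}
$$
The right-hand side is special and $q^L_-$ is locally bounded, so $\widetilde S$ is special. $\square$

**Lemma 3.3.** *Let $S$ have the strong predictable representation property in $\mathbf F$. Let $N$ be a bounded martingale such that $[N,S^{\mathbf G}]$ is an ($\mathbb R^d$-valued) local martingale, and put*
$$
R:=q^L_-\cdot\langle N,D\rangle .
$$
*If $Y=XD$, where $X$ is a bounded non-negative $\mathbf F$-martingale, then $[N,Y]-Y_-\cdot R$ is a local martingale.*

*Proof.* By (3.1), (3.2) and (F2),
$$
D\cdot[N,S]=[N,SD]-S_-\cdot[N,D]=D_-\cdot[N,\widetilde S]=D_-\cdot\big([N,S^{\mathbf G}]-\Delta A\cdot N\big).
$$
Hence $D\cdot[N,S]$ is a local martingale.

By (3.1), Lemma 3.1 and (F3), the process
$$
B:=D\cdot[N,X]=[N,Y]-X_-\cdot[N,D]
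$$
has locally integrable variation, with compensator $B^p=\langle N,Y\rangle-Y_-\cdot R$. We must show that $B^p=0$.

Write $X=X_0+H\cdot S$ in $\mathbf F$, and let $I_k:=\mathbf 1_{\{|H|\le k\}}$. The identity $I_k\cdot X=\sum_i(I_kH^i)\cdot S^i$ has bounded integrands, so it also holds in $\mathbf G$ by (F4). Therefore
$$
I_k\cdot B=\sum_{i=1}^d(I_kH^i)\cdot\big(D\cdot[N,S^i]\big)
$$
is a local martingale, and its compensator $I_k\cdot B^p$ vanishes. Letting $k\to\infty$ gives $B^p=0$. $\square$

### 3.4. Proof of the main result

*Proof of Theorem 2.4.* Let $N$ be a bounded martingale with $N_0=0$ such that $[N,S^{\mathbf G}]$ is a local martingale. By (F1), it suffices to show that $N=0$.

Let $R$ be as in Lemma 3.3. It is locally bounded by (F2). Stopping $N$, or multiplying it by a constant, preserves our hypotheses on $N$ and has the same effect on $R$. We may therefore assume that $|N|\le\frac12$ and $|R|\le\frac12$. Put
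$$
W:=1+N-R\ge0 .
$$
Let $X$ be a bounded non-negative $\mathbf F$-martingale and let $Y=XD$. Integrating by parts, with (F2) for the product $RY$, we find
$$
WY=Y_0+(1+N_--R)\cdot Y+Y_-\cdot N+\big([N,Y]-Y_-\cdot R\big).
$$
The first integral is a local supermartingale, because $Y$ is a supermartingale and the integrand is predictable, bounded and non-negative. The second integral is a local martingale, and so is the last term, by Lemma 3.3. Since $WY\ge0$ and $Y_0$ is integrable, Fatou's lemma shows that $WY$ is a supermartingale.

Lemma 3.2 now yields $W\le1$, that is, $N\le R$. Replacing $N$ by $-N$ replaces $R$ by $-R$, so also $N\ge R$. The martingale $N=R$ is thus predictable and of finite variation, and $N=0$ by (F2). $\square$

## Appendix A. The explicit form of $S^{\mathbf G}$

Proposition 2.3(ii) is due to Aksamit, Choulli and Jeanblanc [ACJ15, Theorem 5]. We derive it here from (2.1).

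*Proof of Proposition 2.3(ii).* The process $A^L$ is $\mathbf G$-predictable and of finite variation. By uniqueness of $A$, it suffices to show that $\widetilde S+A^L$ is a $\mathbf G$-local martingale. We may take $d=1$ and $S_0=0$. After stopping in $\mathbf F$, we may also assume that $S_-$ is bounded and that $\mathbb E[\sup_t|S_t|]<\infty$.

Fix $n\in\mathbb N$ and let $\sigma^x:=n\wedge\inf\{t:q^x_t<1/n\}$. Then $\sigma^x\le\zeta^x$, and $q^x_-\ge1/n$ on $]\!]0,\sigma^x]\!]$. By right-continuity of $q$, the set $\{(x,\omega):\sigma^x(\omega)<t\}$ belongs to $\mathcal B_E\otimes\mathcal F_t$. Hence $\sigma^L$ is a $\mathbf G$-stopping time, and it increases a.s. to infinity with $n$.

Let $h\ge0$ be $(\mathcal B_E\otimes\mathcal F_n)$-measurable, with $h^x$ measurable for $\mathcal F_{t\wedge\sigma^x}$ for each $x$. Formula (2.1) at the date $n$ and optional sampling give
$$
\mathbb E\big[h^LD_{t\wedge\sigma^L}\big]=\int_E\mathbb E\big[h^x\mathbf 1_{\{t\wedge\sigma^x<\zeta^x\}}\big]\lambda(dx).\tag{A.1}
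$$

We claim that, for $X\in\{1,S\}$ and every bounded $(\mathcal B_E\otimes\mathcal P(\mathbf F))$-measurable $\phi$,
$$
\mathbb E\big[(\phi^L\cdot(XD))_{\sigma^L}\big]=-\int_E\mathbb E\big[\phi^x_{\eta^x}X_{\eta^x}\mathbf 1_{\{\eta^x\le\sigma^x\}}\big]\lambda(dx).\tag{A.2}
$$
The stopped process $(XD)^{\sigma^L}$ is dominated by $n\sup_t|X_t|+|X_{\sigma^L}|D_{\sigma^L}$, which is integrable by (A.1). By Lemma 3.1, it is also a difference of two non-negative supermartingales. Its predictable part therefore has integrable variation, and its martingale part belongs to $\mathcal H^1$. So both sides of (A.2) are integrals of $\phi$ against finite signed measures that do not charge time zero.

It is then enough to take $\phi=f\mathbf 1_{(s,t]}$, with $f\ge0$ bounded and $(\mathcal B_E\otimes\mathcal F_s)$-measurable. Apply (A.1) at the dates $u=s$ and $u=t$ to the positive and negative parts of $h^x=f^x\mathbf 1_{\{s\le\sigma^x\}}X_{u\wedge\sigma^x}$, and use
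$$
X_{u\wedge\sigma^x}\mathbf 1_{\{u\wedge\sigma^x<\zeta^x\}}=X_{u\wedge\sigma^x}-X_{\zeta^x}\mathbf 1_{\{\zeta^x\le u\wedge\sigma^x\}} .
$$
Since $X^{\sigma^x}$ is an $\mathbf F$-martingale, the left-hand side of (A.2) equals
$$
-\int_E\mathbb E\big[f^xX_{\zeta^x}\mathbf 1_{\{s<\zeta^x\le t\wedge\sigma^x\}}\big]\lambda(dx).
$$
The events $\{0<\zeta^x\le\sigma^x\}$ and $\{\eta^x\le\sigma^x\}$ coincide, and on them $\zeta^x=\eta^x$. This proves (A.2).

Now use (A.2) for the pairs $(S,\phi)$ and $(1,\phi S_-)$, and subtract. By (3.2) and the definition of $A^x$,
$$
\mathbb E\big[((\phi^LD_-)\cdot\widetilde S)_{\sigma^L}\big]=-\int_E\mathbb E\big[(\phi^x\cdot A^x)_{\sigma^x}\big]\lambda(dx).\tag{A.3}
$$
On the other hand, $\mathbb E[q^x_nV_n]=\mathbb E[(q^x_-\cdot V)_n]$ for every $\mathbf F$-predictable increasing process $V$. Together with (2.1), this gives
$$
\mathbb E\big[((\phi^LD_-)\cdot A^L)_{\sigma^L}\big]
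=\int_E\mathbb E\Big[q^x_n\Big(\frac{\phi^x}{q^x_-}\cdot A^x\Big)_{\sigma^x}\Big]\lambda(dx)
=\int_E\mathbb E\big[(\phi^x\cdot A^x)_{\sigma^x}\big]\lambda(dx).\tag{A.4}
$$
Integrability follows from the same computation for the total variation of $A^x$, whose expectation is at most $2\,\mathbb E[\sup_t|S_t|]$.

The process $U:=(D_-\cdot(\widetilde S+A^L))^{\sigma^L}$ thus has an integrable supremum. Adding (A.3) and (A.4) for $\phi=f\mathbf 1_{(s,t]}$ shows that $\mathbb E[U_t-U_s\mid\mathcal G^0_s]=0$ for all $s<t$. By right-continuity and dominated convergence, $U$ is a $\mathbf G$-martingale. Letting $n\to\infty$ and integrating $q^L_-$, we conclude that $\widetilde S+A^L$ is a $\mathbf G$-local martingale. $\square$
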